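\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\pa}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\topic}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par}

\begin{document}

\begin{center}
{\Large\bf Weights on the logarithmic complex with coefficients,\\[1mm]
one stratum at a time}
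\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\cL$ be a polarised variation of Hodge structure, unipotent along a normal crossing divisor. El Zein defined a filtration $\cW$ on a combinatorial logarithmic complex of $\cL$, and stated that its graded pieces are sums of intersection complexes of polarised variations. We give a short proof, in which the weight condition is changed along one stratum at a time. His closed formula for the coefficient variations fails in an example of rank two; in general it gives only a direct summand of the correct ones. We prove the theorem with this correction, Hodge filtration included. We deduce the rationality of $\cW$, the mixed Hodge complexes, and the comparison with the monodromy filtration of nearby cycles.

\medskip\noindent{\bf Mathematics Subject Classification}: 32S35 (primary), 32G20, 14D07 (secondary).
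\end{abstract}

\section{Introduction}

This article concerns the mixed Hodge structure (MHS) on the cohomology of a polarised variation of Hodge structure (VHS) given outside a normal crossing divisor. El Zein \cite{E} proposed to obtain it, as Deligne did for constant coefficients, from an explicit bifiltered complex $(\Omega^*\cL,\cW,F)$. The central point is to decompose $\Gr^\cW$ into intersection complexes. We give a short proof of this decomposition, after correcting its coefficients, and then of the other three main theorems of \cite{E}.

\pa{Hypothesis.} {\it $X$ is a complex manifold of dimension $n$, and $Y=\bigcup_{i\in I}Y_i$ is a finite union of smooth divisors with normal crossings; we allow a $Y_i$ to be empty or disconnected. The inclusions are $j:X^*=X-Y\to X$ and $i_Y:Y\to X$. On $X^*$ we are given a polarised rational VHS $\cL$ of weight $m$, with unipotent local monodromy as in \cite{E}.}

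\pa{Notation.} Let $\cL_X$ be Deligne's canonical extension and $\cA=\Omega^\bullet_X(\log Y)\otimes\cL_X\cong Rj_*\cL$, with its Hodge filtration $F$. The intersection complex $IC(X,\cL)\subset\cA$ carries the induced filtration. It represents $j_{!*}\cL$, which we normalise to begin in degree $0$.

For $\emptyset\ne K\subset I$ put $Y_K=\bigcap_{i\in K}Y_i$. The $Y_i$ with $i\in I-K$ cut out a normal crossing divisor on $Y_K$, with complement $Y_K^*$. The logarithms of monodromy $N_i$, $i\in K$, act on the restriction $\cL_{Y_K}$ of $\cL_X$. We write $W^K$ for the monodromy filtration of $\sum_{i\in K}N_i$, centred at $0$. Put
\begin{align*}
\cL^K&=(R^{|K|}j_*\cL)|_{Y_K^*},&\cL^K_X&=\cL_{Y_K}/\textstyle\sum_{i\in K}N_i\cL_{Y_K},&\cL^K_r&=\Gr^{W^K}_{r-|K|}\cL^K\quad(r>0),\\
\cL'^K&=(R^0j_*\cL)|_{Y_K^*},&\cL'^K_X&=\textstyle\bigcap_{i\in K}\ker N_i\subset\cL_{Y_K},&\cL^K_r&=\Gr^{W^K}_{r+|K|}\cL'^K\quad(r<0).
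\end{align*}
The complex $\Omega^*\cL$ is $F$-filtered quasi-isomorphic to $\cA$. Its filtration $\cW$ is recalled in (3.1) and (4.1), together with the complexes $\cC^K_r$ of \cite{E}. These are complexes of polarisable VHS of weight $m+r+|K|$ on $Y_K^*$. We write $\cW_{-\infty}$ for the common value of the $\cW_r$, $r\ll0$; it represents $j_!\cL$.

\pa{Theorem 1.} {\it
{\rm i)} The bundles $\cL^K_X$ and $\cL'^K_X$ are the canonical extensions of $\cL^K$ and $\cL'^K$. The filtrations induced on them by $W^K$ are flat and rational, and each $\cL^K_r$ is a polarisable VHS for the induced $F$.

{\rm ii) (Purity)} The complex $\cC^K_0$ is acyclic. For $r\neq0$ the cohomology $\cP^K_r$ of $\cC^K_r$ lies in a single degree, which is $|K|$ if $r>0$ and $|K|-1$ if $r<0$. It is a polarisable VHS of weight $m+r+|K|$. It contains as a direct summand $\cL^K_r(-|K|)$ if $r>0$, and $\cL^K_r$ if $r<0$.

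{\rm iii) (Formula of Kashiwara and Kawai)} In the filtered derived category,
$$(\cW_{-1},F)\cong(\cW_0,F)\cong(IC(X,\cL),F).$$

{\rm iv) (Decomposition)} In the same category, $(\Gr^\cW_0\Omega^*\cL,F)\cong0$ and
$$(\Gr^\cW_r\Omega^*\cL,F)\cong
\begin{cases}\bigoplus_{K}\,(IC(Y_K,\cP^K_r),F)[-|K|]&\text{if }r>0,\\[1mm]
\bigoplus_{K}\,(IC(Y_K,\cP^K_r),F)[1-|K|]&\text{if }r<0.\end{cases}$$}

\pa{Theorem 2.} {\it $(\Omega^*\cL,\cW)$ is filtered quasi-isomorphic to the complexification of a filtered complex $(Rj_*\cL,\cW)$ of $\Q$-sheaves with $\cW_0\cong j_{!*}\cL$, and the decomposition of Theorem 1 is rational. For $r\ge0$, $\cW_r[n]$ is a perverse subsheaf of $Rj_*\cL[n]$.}

\pa{Theorem 3.} {\it Let $X$ be compact, and K\"ahler or algebraic. With the filtration $F$, the following are cohomological mixed Hodge complexes.

{\rm i)} $\Omega^*\cL[n]\cong Rj_*\cL[n]$, with $W_{m+n+r}=\cW_r$ for $r\geq0$ and $W_{m+n-1}=0$.

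{\rm ii)} Its quotient $(\Omega^*\cL/\cW_0)[n]\cong i_Y^!j_{!*}\cL[n+1]$.

{\rm iii)} $(\cW_0/\cW_{-\infty})[n]\cong i_Y^*j_{!*}\cL[n]$, with $W_{m+n+1+r}$ the image of $\cW_r$ for $r\le0$.

The groups $H^i(X^*,\cL[n])$ and $H^i_Y(X,j_{!*}\cL[n])$ have weights $\ge i+m+n$. The groups $H^i_c(X^*,\cL[n])$ and $H^i(Y,i_Y^*j_{!*}\cL[n])$ have weights $\le i+m+n$.}

\pa{Theorem 4.} {\it Let $f$ be a local equation of $Y$, not necessarily reduced, and let $\cN$ be the logarithm of the monodromy on $\Psi^u_f\cL[n-1]$. For $r\ge0$, the image of $W(\cN)_{r-1}$ in $\Coker\cN\cong Rj_*\cL[n]/j_{!*}\cL[n]$ is $(\cW_r/\cW_0)[n]$.}

\topic{The correction.} In \cite[Theorem 1 v)]{E} the decomposition is printed with the summand $\cL^K_r$ in place of $\cP^K_r$. In that form it is false. When $N_1=N_2\neq0$ in rank two, no filtration with $\cW_0\cong j_{!*}\cL$ has the printed graded pieces (3.7). The same example contradicts the key lemma of \cite[\S2]{E}, on which the proof there depends.

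A second definition of the coefficients, as cohomology sheaves of $\Gr^\cW_r$ on $Y_K^*$, is offered in \cite[\S4]{E} as an equivalent one. It gives our $\cP^K_r$, and it is with this definition that the theorem holds. Whenever the printed formula is true, it coincides with Theorem 1 iv). This is so for smooth $Y$, for constant coefficients, and for external products of variations on curves (3.7).

\topic{Earlier work.} The decomposition of the graded pieces of $Rj_*\cL$ is known through Kashiwara's infinitesimal mixed Hodge modules \cite{K} and through Saito's mixed Hodge modules \cite{S}. The accounts by logarithmic complexes \cite{BE,ELY} rest on \cite{K}. They use another representative of the weight filtration, obtained by iterating the operation $N*W$. That route needs the theory of mixed nilpotent orbits, their stability under this operation, the independence of the order of the $N_i$, and a splitting theorem for the graded pieces.

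None of this is used here, nor is any lemma of \cite{E}. Theorems 1, 2 and 4 need from Hodge theory only the three classical facts on pure variations listed in (2.2). Theorem 3 also needs the purity of intersection cohomology, as it does in \cite{E}.

\topic{Purity and decomposition.} The complex $\cW_r$ is cut out by one weight condition for each $K$. The proof rests on Lemma (3.2), which computes the effect of changing a single condition. We apply it three times.

1. Replacing the conditions of $\cW_0$ by those of the intersection complex, small sets $K$ first, proves the formula of Kashiwara and Kawai (3.4).

2. Raising the conditions of the proper subsets, large sets first, bounds the cohomology of $\cC^K_r$ from both sides (3.5).

3. Raising all conditions from $r-1$ to $r$, large sets first, gives the decomposition (3.6).

Compatibility with $F$ is then automatic (4.3). Theorem 4 needs no further local computation: it follows from $\Gr^\cW_0\cong0$ for the tensor product of $\cL$ with a Jordan block (5.2).

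The complex indexed by chains comes from \cite{KK1} and \cite{E}. The complexes $\cC^K_r$ and the cutting of a chain at $K$ are taken from \cite{E}, where a related interpolation, by the cardinality of $K$, is used. Truncating by a separate weight on each stratum is the idea of weighted cohomology \cite{GHM,Mo}. The use of Jordan blocks for nearby cycles is Beilinson's \cite{B}.

The reader may keep in mind the case of a disc, where the stalk of $\cW_r$ at the origin is computed by $N:W_{r+1}L\to W_{r-1}L$.

\section{Local invariants of the variation}

\subsection*{Preliminaries}

\pa{(2.1) Local description.} Let $y\in Y^*_M$. Choose coordinates $z_1,\dots,z_n$ centred at $y$, and number $M$ so that $Y_i=\{z_i=0\}$ for $i\in M$. Let $L$ be the space of multivalued flat sections; the same letter will denote its complexification. Near $y$,
$$\cL_X=\cO_X\otimes L,\qquad \nabla=d+\sum_{i\in M}e_iN_i,\qquad e_i=-\frac1{2\pi\sqrt{-1}}\frac{dz_i}{z_i}.$$
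Write $e_J=\bigwedge_{i\in J}e_i$ and $N_J=\prod_{i\in J}N_i$, and let $\iota_i$ be the contraction that removes $e_i$. With the differential $\sum_{i\in M} e_i\wedge N_i$ we have the complexes
$$\Omega_M(L)=\bigoplus_{J\subset M}L\,e_J\ \supset\ IC_M(L)=\bigoplus_{J\subset M}(N_JL)\,e_J .$$
The stalk of $IC(X,\cL)$ is the $\Omega^\bullet_{X,y}$-module generated by $IC_M(L)$. It is classical that this complex represents $j_{!*}\cL$ \cite{CKS2,KK2}.

\pa{(2.2) Nilpotent orbits.} Let $b$ be the polarisation and $N=\sum_{i\in M}N_i$. We use the following results.

(A) \cite{Sch,CK1,CKS1} The filtration $F$ extends to $\cL_X$ by sub-bundles. With $W^M$ recentred at $m$, the triple $(L,W^M,F(y))$ is a MHS polarised by $b$ and $N$. Each $N_i$, $i\in M$, is a morphism of type $(-1,-1)$.

(B) \cite{CK1,CKS1} If $K,B\subset M$ are disjoint, then $W^{K\cup B}$ induces on $\Gr^{W^K}_aL$ the monodromy filtration of $\sum_{i\in B}N_i$, centred at $a$.

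(C) (Descent lemma \cite[1.16]{CKS2}, iterated; see also \cite{KK2} and \cite[\S3]{C}.) For $J\subset M$, the sub-MHS $N_JL$ is polarised, with central weight $m-|J|$, by $N$ and the form $b_J(N_Ju,N_Jv)=b(u,N_Jv)$. Explicitly, put $E_{J,\ell}=\Gr^{W^M}_{\ell-|J|}(N_JL)$ and let $c$ be the Weil operator. Then $N^\ell:E_{J,\ell}\to E_{J,-\ell}$ is bijective for $\ell\ge0$, and $b_J(cx,N^\ell\bar x)>0$ for $0\ne x\in E_{J,\ell}$ with $N^{\ell+1}x=0$.

\smallskip
For $K\subset M$, we may apply (A) at a point of $Y_K^*$ close to $y$. This gives a MHS on $L$ with weight filtration $W^K$, recentred at $m$, for which the $N_i$ with $i\in K$ are morphisms. We call it a MHS {\it of index $K$}.

A {\it $K$-subspace} of $L$ is one obtained from $0$ and $L$ by sums, intersections, and images and inverse images under rational linear combinations of the $N_i$, $i\in K$. Examples are $W^A_a$ and $N_AL$ for $A\subset K$. A $K$-subspace is stable under every operator that commutes with these $N_i$. It is a sub-MHS for every index containing $K$.

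\pa{(2.3) Lemma} (Cattani and Kaplan \cite[\S2]{CK2}). {\it Near $y$ there is a holomorphic function $g$ with values in $GL(L)$ such that $g(y)=1$, $F(z)=g(z)F(y)$, and $g$ commutes with $N_i$ along $Y_i$.}

\pf Deligne's splitting gives a grading $L=\bigoplus L^p$ of $F(y)$ with $N_iL^p\subset L^{p-1}$. There is a unique $g$ such that $F(z)=g(z)F(y)$ and $g-1$ strictly lowers this grading. Along $Y_i$, the operator $g^{-1}N_ig-N_i$ maps $F^p(y)$ into $F^{p-1}(y)$, by transversality. It also lowers the grading by at least two, so it is zero.\eop

\pa{(2.4) Variations on the strata.} The connection $d+\sum_{i\in M-K}e_iN_i$ on $\cL_{Y_K}$ and its rational structure depend on the coordinates only through the action of the $N_i$, $i\in K$. They are therefore intrinsic on $\Gr^{W^K}_a\cL_{Y_K}$, on $\cL^K_X$ and on $\cL'^K_X$, where these $N_i$ vanish. The residues are nilpotent, so these bundles are canonical extensions.

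By (A) and the Lefschetz decomposition, $\Gr^{W^K}_a\cL_{Y_K}$ is a polarisable VHS of weight $m+a$ on $Y_K^*$, and $K$-subspaces induce subvariations of it. By (2.3), $F$ induces on it a filtration by sub-bundles over all of $Y_K$, which is thus Schmid's extension.

Polarisable VHS form a semisimple category. In particular, {\it a bounded complex of them is homotopy equivalent to its cohomology}.

\subsection*{Two properties of the monodromy filtrations}

For $\emptyset\neq A\subset M$ we filter $\Omega_M(L)$ by the subcomplexes
\begin{equation}\label{V}
V^A_r=\bigoplus_{J\subset M}\bigl(W^A_{r+|A|-2|A\cap J|}L\bigr)\,e_J .
\end{equation}
A {\it $K$-complex} is a bounded complex of the following kind. Its terms are finite sums of spaces $(E'/E'')e_J$, where $J\subset K$ and $E''\subset E'$ are $K$-subspaces. The components of its differential are rational multiples of maps induced by the identity or by $e_i\wedge N_i$, $i\in K$. Give $e_i$ the type $(1,1)$. For every $A\supset K$, a $K$-complex is then a complex of MHS of index $A$, and $V^A_r$ induces its part of weight $\le m+r+|A|$.

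\pa{(2.5) Lemma} (exactness). {\it Let $K\subset A_1\subset\dots\subset A_p\subset M$. If a $K$-complex $E$ is acyclic, so is $V^{A_1}_{t_1}E\cap\dots\cap V^{A_p}_{t_p}E$ for all $t_1,\dots,t_p$.}

\pf The intersection of the first $p-1$ terms is acyclic by induction. It is a complex of MHS of index $A_p$, and each step of the weight filtration is an exact functor on MHS.\eop

\smallskip
Now put $E^p_\ell=\bigoplus_{|J|=p}E_{J,\ell}\,e_J$, with the notation of (C). The operators $d=\sum e_i\wedge N_i$ and $h=\sum\iota_i$ map $E^p_\ell$ to $E^{p+1}_{\ell-1}$ and $E^{p-1}_{\ell-1}$ respectively. They satisfy $d^2=h^2=0$ and $dh+hd=N$.

\pa{(2.6) Lemma} (vanishing). {\it The cohomology of $d$ at $E^p_\ell$ vanishes for $\ell>0$. That of $h$ vanishes for $\ell<0$.}

\smallskip
This is the purity theorem of \cite{CKS2,KK2} together with its dual, and we claim no novelty for it. We include a derivation from (C), modelled on the Akizuki--Nakano identity.

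\pf By (C), $N$ belongs to an $\mathfrak{sl}_2$-triple on $E=\bigoplus E^p_\ell$ in which $H=[\Lambda,N]$ acts on $E^p_\ell$ by $\ell$. Let $w=e^Ne^{-\Lambda}e^N$. If $x$ is primitive of degree $\ell$, then $wN^ax=(-1)^a\frac{a!}{(\ell-a)!}N^{\ell-a}x$. Let $q(x,x')$ be the orthogonal sum of the forms $b_J(cx,\bar x')$. By the definition of $b_J$,
$$q(Nx,x')=-q(x,Nx'),\qquad q(dx,x')=q(x,hx').$$
By (C) and the Lefschetz decomposition, $\langle x,x'\rangle=q(x,wx')$ is a Hermitian inner product. Its adjoints are $N^*=-w^{-1}Nw=\Lambda$ and $d^*=w^{-1}hw$.

In $\operatorname{End}E$, the element $h$ has weight $-1$ and commutes with $N$. So $[\Lambda,h]$ and $h$ span a standard representation, in which both $N$ and $w$ send the first vector to the second. Hence $d^*=[\Lambda,h]$ and $h=[N,d^*]$. Taking adjoints gives $h^*=-[\Lambda,d]$. Therefore
$$H=[\Lambda,dh+hd]=(dd^*+d^*d)-(hh^*+h^*h).$$
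The Laplacian of $d$ is thus positive definite where $\ell>0$, and that of $h$ where $\ell<0$.\eop

\section{The weight filtration and the local theorems}

\subsection*{Construction}

\pa{(3.1) Complexes indexed by chains.} For $K\subset M$ put $D^K=\bigoplus_{J\subset M}(N_{J\cap K}L)e_J$. These subcomplexes decrease with $K$, from $D^\emptyset=\Omega_M(L)$ to $D^M=IC_M(L)$.

A {\it family} $G$ assigns to each nonempty $K\subset M$ a subcomplex $G^K$ of $\Omega_M(L)$, which is either some $V^K_t$, or $D^K$, or $V^K_0\cap D^K$. For $t\gg0$ this includes $\Omega_M(L)$ itself. Each $G^K$ is stable under all $N_i$ and $\iota_i$. The coefficient of $e_J$ in $G^K$ is a $K$-subspace that depends only on $J\cap K$, so a family on $M$ restricts to a family on any subset of $M$. We write $V_r$ and $D$ for the families $(V^K_r)_K$ and $(D^K)_K$.

Let $S(M)$ be the set of chains $s$ of nonempty subsets of $M$ whose largest member is $M$. A chain with $|s|$ members is given the degree $|M|-|s|$. The chains span a complex $\Sp_M$, whose differential is the alternating sum of the deletions of a member other than $M$. This is the augmented chain complex of the barycentric subdivision of the boundary of a simplex. Its cohomology is therefore a line in degree $0$, spanned by the fundamental cycle $\sigma_M$. Put
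$$T_M(G)=\bigoplus_{s\in S(M)}G(s)\cdot s\ \subset\ \Omega_M(L)\otimes\Sp_M,\qquad G(s)=\bigcap_{K\in s}G^K .$$
For $M=\emptyset$ we set $\Sp_\emptyset=\Q$ and $T_\emptyset=L$. We write $T_M(G;E)$ when the member $G^M$ is replaced by $E$, and define
$$\cW^M_rL=T_M(V_r),\qquad B^M_{t,r}L=T_M(V_t;V^M_r)/T_M(V_t;V^M_{r-1}),\qquad C^M_rL=B^M_{r-1,r}L .$$
The first and the third are the local weight filtration and the complex $C^M_rL$ of \cite[\S3]{E}. All three are additive functors of the variation, and we extend them to complexes by taking total complexes.

The terms of $C^K_rL$ are sums of subspaces of the $(\Gr^{W^K}_{r+|K|-2|J|}L)e_J$, $J\subset K$, induced by $K$-subspaces. By (2.4), the same formulas define a complex $\cC^K_r$ of polarisable VHS of weight $m+r+|K|$ on $Y^*_K$. For $K\subset M$, the constructions with index set $M-K$ therefore apply to $C^K_rL$.

\pa{(3.2) Key lemma} (changing one condition). {\it Let $G\subset G'$ be families that differ only at $K$, and suppose that $G^A=V^A_{\rho(A)}$ for all $A\supsetneq K$. Let $Q$ be the $K$-complex $T_K(G')/T_K(G)$.

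{\rm i)} If $Q$ is acyclic, then $T_M(G)\subset T_M(G')$ is a quasi-isomorphism.

{\rm ii)} Suppose that $G^A=V^A_{r-1}$ for $A\subset K$ and $G'^K=V^K_r$, so that $Q=C^K_rL$. Then $T_M(G')/T_M(G)$ is the complex $T_{M-K}$ of $C^K_rL$ for the family $B\mapsto V^B_{\rho(K\cup B)-r}$.}

\pf Only chains containing $K$ contribute to $T_M(G')/T_M(G)$. Such a chain consists of a chain $s'\in S(K)$ followed by the sets $K\cup B$, where $B$ runs through a chain $s''\in S(M-K)$. The degrees add. Likewise write $J=J'\cup J''$ with $J'\subset K$ and $J''\subset M-K$.

Apply (2.5) to the coefficients of each $e_{J'}$ in $0\to G(s')\to G'(s')\to Q(s')\to0$. This shows that the part of $T_M(G')/T_M(G)$ with fixed $(s'',J'')$ is
\begin{equation}\label{part}
\bigcap_{B\in s''}V^{K\cup B}_{\rho(K\cup B)-2|B\cap J''|}\,Q .
\end{equation}

i) The complexes (\ref{part}) are acyclic by (2.5). Their sums are the graded pieces of the filtration by the total degree of $(s'',J'')$.

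ii) The coefficient of $e_{J'}$ in $Q(s')$ is a direct summand of the variation $\Gr^{W^K}_aL$, where $a=r+|K|-2|J'|$. By (B), the condition that (\ref{part}) imposes on it for $B$ is the step of $W^B$ of index
$$\rho(K\cup B)+|K|+|B|-2|J'|-2|B\cap J''|-a=\bigl(\rho(K\cup B)-r\bigr)+|B|-2|B\cap J''| .$$
This is the definition of $V^B_{\rho(K\cup B)-r}$.\eop

\subsection*{The intersection complex and purity}

In the rest of this section $k=|M|\geq1$. Put $\Lk_M=T_M(D;\Omega_M(L))$. It contains $T_M(D)=IC_M(L)\otimes\Sp_M$, which is quasi-isomorphic to $IC_M(L)$.

\pa{(3.3) Lemma.} {\it The group $\Gr^{V^M}_rH^p(T_M(D))$ vanishes unless $r<0$ and $p<k$. The group $\Gr^{V^M}_rH^p(\Lk_M/T_M(D))$ vanishes unless $r>0$ and $p\ge k$.}

\pf These are complexes of MHS, so $\Gr^{V^M}$ commutes with cohomology. The term of degree $p$ of $\Gr^{V^M}_rIC_M(L)$ is $E^p_{r+k-p}$. There is no cohomology for $p=k$, since $d$ maps onto $(N_ML)e_M$. For $p<k$, (2.6) allows cohomology only if $r\le p-k<0$.

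For the second assertion, consider $\bigoplus_{A\subsetneq M}D^A$, with $A$ placed in degree $k-1-|A|$ and with the signed inclusions $D^A\subset D^{A-\{i\}}$ added to the differential. Barycentric subdivision maps it to $\Lk_M$: an element $x\in D^A$ goes to $\pm x$ times $\sigma_A$ followed by $M$. Filter $\Lk_M$ by the size of the largest proper member of a chain. On the graded pieces the map becomes a sum of the maps $D^A\to D^A\otimes\Sp_A$, so it is a quasi-isomorphism.

It follows that $\Lk_M/T_M(D)$ is quasi-isomorphic, as a complex of MHS, to the full cube $\bigoplus_{A\subset M}D^A$. If $J\ne M$, choose $i\notin J$. The coefficient $N_{J\cap A}L$ of $e_J$ does not depend on whether $i\in A$, so the cube formed by these coefficients is acyclic.

There remains $J=M$. This is the complex of the $N_AL$ with differential $h$, where the terms with $|A|=a$ lie in degree $2k-1-a$. Their $\Gr^{V^M}_r$ is $E^a_{r-k+a}$. There is no cohomology for $a=k$, where $h$ is injective. For $a<k$ the degree is at least $k$, and (2.6) allows cohomology only if $r\ge k-a>0$.\eop

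\pa{(3.4) Proposition.} {\it {\rm i)} The subcomplexes $\cW^M_0L$ and $T_M(D)$ of $\Omega_M(L)\otimes\Sp_M$ are joined by a sequence of inclusions, in either direction, that are quasi-isomorphisms.

{\rm ii)} The cohomology of $B^M_{0,r}L$ lies in degrees $\ge k$ if $r\ge0$, and in degrees $<k$ if $r\le0$.}

\pf Start from the family $V_0$ and go through the sets $K$ by increasing size. At $K$, replace $V^K_0$ first by $V^K_0\cap D^K$ and then by $D^K$. At that moment the proper subsets of $K$ carry $D$, and the larger sets still carry weight conditions. The complexes $T_K$ of the three families are
$$V^K_0\Lk_K\ \supset\ V^K_0T_K(D)\ \subset\ T_K(D).$$
Both inclusions are quasi-isomorphisms by (3.3). By (3.2) i), so are the corresponding inclusions of the complexes $T_M$. This proves i).

For ii), make the same replacements at the proper subsets only, keeping $V^M_r$ or $V^M_{r-1}$ at $M$. This gives $B^M_{0,r}L\cong\Gr^{V^M}_r\Lk_M$, and (3.3) applies.\eop

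\pa{(3.5) Proposition} (purity). {\it The complex $C^M_0L$ is acyclic. For $r>0$, the cohomology of $C^M_rL$ lies in degree $k$ and maps onto $H^k(\Gr^{V^M}_r\Omega_M(L))$. For $r<0$, it lies in degree $k-1$ and contains $H^0(\Gr^{V^M}_r\Omega_M(L))$.}

\pf We use induction on $k$. Fix $r$ and write $B_t=B^M_{t,r}L$. These complexes increase with $t$, and their extreme values are
$$B_{-\infty}=\Gr^{V^M}_r\Omega_M(L)[1-k],\qquad B_\infty=\Gr^{V^M}_r\Omega_M(L)\otimes\Sp_M .$$
The first has cohomology in degrees $\ge k-1$, and the second in degrees $\le k$.

Pass from $B_{t-1}$ to $B_t$ by raising the conditions of the proper subsets $K$ one at a time, by decreasing size. Apply (3.2) ii) with $V^M_r$ and with $V^M_{r-1}$ at $M$. The successive quotients are the complexes
$$B^{M-K}_{0,\,r-t}(C^K_tL),\qquad\emptyset\ne K\subsetneq M .$$
Put $\varepsilon=0$ for $t>0$ and $\varepsilon=1$ for $t<0$. By induction and (2.4), $C^K_tL$ is homotopy equivalent to zero if $t=0$, and otherwise to a polarisable variation placed in degree $|K|-\varepsilon$. So $B_0/B_{-1}$ is acyclic. For $t\ne0$, (3.4) ii) shows that the cohomology of $B_t/B_{t-1}$ lies in degrees
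$$\ge k-\varepsilon\quad\text{if }t\le r,\qquad\qquad <k-\varepsilon\quad\text{if }t\ge r .$$

If $r=0$, then $C^M_0L=B_{-1}\cong B_0$, which is acyclic by (3.4) ii).

If $r>0$, use $B_0\subset B_{r-1}\subset B_\infty$. The cohomology of $B_0$ and of $B_{r-1}/B_0$ lies in degrees $\ge k$. That of $B_\infty$ lies in degrees $\le k$, and that of $B_\infty/B_{r-1}$ in degrees $<k$. Hence $B_{r-1}$ has cohomology only in degree $k$, and it maps onto $H^k(B_\infty)$.

If $r<0$, use $B_{-\infty}\subset B_{r-1}\subset B_0$. The cohomology of $B_{-\infty}$ and of $B_{r-1}/B_{-\infty}$ lies in degrees $\ge k-1$. That of $B_0$ lies in degrees $\le k-1$, and that of $B_0/B_{r-1}$ in degrees $<k-1$. Hence $B_{r-1}$ has cohomology only in degree $k-1$, and $H^{k-1}(B_{-\infty})$ injects into it.\eop

\subsection*{Decomposition in the local case}

Let $G_{K,r}$ be the family equal to $V^K_r$ at $K$ and to $V_{r-1}$ elsewhere. By (3.2) ii),
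\begin{equation}\label{CKM}
T_M(G_{K,r})/\cW^M_{r-1}L=\cW^{M-K}_{-1}(C^K_rL).
\end{equation}

\pa{(3.6) Theorem.} {\it The complex $\cW^M_0L/\cW^M_{-1}L$ is acyclic. For every $r$, the inclusions of the complexes {\rm(\ref{CKM})} define a quasi-isomorphism}
$$\bigoplus_{\emptyset\ne K\subset M}\cW^{M-K}_{-1}(C^K_rL)\longrightarrow\cW^M_rL/\cW^M_{r-1}L .$$

\pf Pass from $V_{r-1}$ to $V_r$ by raising the conditions one at a time, by decreasing size of $K$. This filters the target, and by (3.2) ii) the quotient at the step $K$ is $\cW^{M-K}_0(C^K_rL)$. For $r=0$ these quotients are acyclic by (3.5) and (2.4). This proves the first assertion, for every variation and every index set.

Now filter the source by partial sums, in the same order. On the quotient at the step $K$ the map is the inclusion $\cW^{M-K}_{-1}(C^K_rL)\subset\cW^{M-K}_0(C^K_rL)$. This is an equality if $K=M$, and otherwise a quasi-isomorphism by the first assertion.\eop

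\pa{(3.7) Examples.} a) Let $M=\{1,2\}$, and let $\cL$ be the pull-back by $z_1z_2$ of the rank two variation $\cJ_2$ of (5.1). Then $N_1=N_2$ has rank one, and the three filtrations $W^K$ coincide, with weights $\pm1$.

In $C^M_1L$, the chain $\{i\}\subset M$ contributes the acyclic complex $(\Gr_1L)e_{3-i}\to(\Gr_{-1}L)e_M$. The chain reduced to $M$ contributes the surjection $(\Gr_1L)^2\to\Gr_{-1}L$, in degrees $2$ and $3$. So $\cP^M_1$ is a line, whereas $\cL^M_1=\Gr_{-1}(L/N_1L)=0$. Saito finds this same graded piece, by Hodge modules and for another purpose, in \cite[Proposition 2.3a]{S2}.

No other filtration could repair the printed formula. At the origin, the stalks of $Rj_*\cL$ and $j_{!*}\cL$ have Euler characteristics $2-4+2=0$ and $2-2=0$. The coefficients $\cL^K_r$ with $r>0$ would contribute $-1$ for each axis and $+1$ for the origin, so that the difference would be $-1$. The key lemma of \cite{E} also fails here, since $\Gr^{W^M}_1L\ne0$ while $\Gr^{W^{\{2\}}}_{1-a}\Gr^{W^{\{1\}}}_aL=0$ for all $a$.

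b) Suppose that $(L,(N_i)_{i\in M})$ is a sum of $\mu$ external tensor products of Jordan blocks, one block for each $i$. This always holds if $k=1$. Then the surjections and injections of (3.5) are bijective. Indeed, assume this for all $K\subsetneq M$. Then $\bigoplus_{r>0}\cP^K_r$ has fibre $L/\sum_{i\in K}N_iL$, which is again a sum of $\mu$ such products, so its intersection complex has Euler characteristic $\mu$. By (3.4) and (3.6),
$$0=\chi(\Omega_M(L))=\mu\sum_{K\subsetneq M}(-1)^{|K|}+(-1)^k\sum_{r>0}\operatorname{rank}\cP^M_r ,$$
where $K=\emptyset$ accounts for $\cW^M_0L$. Hence the last sum equals $\mu=\dim L/\sum N_iL$. For $r<0$, compute $\chi(\cW^M_0L)=\mu$ in the same way.

\section{The global weight filtration}

\subsection*{Reduction to the local case}

\pa{(4.1) Definition.} Each of the subcomplexes $G^K$ of (3.1) defines a coherent subsheaf $\cG^K\subset\cA$, by a condition on the image of a form in $\cA\otimes\cO_{Y_K}$.

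For $V^K_r$, this image must lie in $\sum_p\Omega_{\le p}\otimes W^K_{r+|K|-2p}$, where $\Omega_{\le p}$ is the image of the forms with at most $p$ logarithmic poles among the $Y_i$, $i\in K$. For $D^K$, it must lie in $\sum_{J\subset K}\Omega_J\otimes N_J\cL_{Y_K}$, where $\Omega_J$ is the image of the forms with no pole along the $Y_i$, $i\in K-J$. For $V^K_0\cap D^K$ we impose both conditions.

A family $G$ on $I$ thus gives a subcomplex
$$T(G)=\bigoplus_{s\in S(I)}\Bigl(\bigcap_{K\in s}\cG^K\Bigr)\cdot s\ \subset\ \Omega^*\cL:=\cA\otimes\Sp_I ,$$
and we put $\cW_r=T(V_r)$. This is the filtration of \cite[\S4]{E}, in its description by residues. The map $x\mapsto x\sigma_I$ is an $F$-filtered quasi-isomorphism $\cA\to\Omega^*\cL$, and it sends $IC(X,\cL)$ into $T(D)$.

At $y\in Y_M^*$, write a germ of $\cA$ as $\sum_az^a\omega_a$ with $a\in\mathbb N^n$, each $dz_i$ being expressed as a multiple of $z_ie_i$. Put $Z(a)=\{i\in M:a_i=0\}$. Then
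$$\omega_a\in\Omega_{Z(a)}(L)\otimes\textstyle\bigwedge(e_i:a_i>0).$$
The germ lies in $\cG^K$ if and only if $\omega_a\in G^K\otimes\bigwedge(e_i:a_i>0)$ whenever $K\subset Z(a)$. The differential acts on $\omega_a$ by $\sum_ie_i\wedge(N_i-2\pi\sqrt{-1}\,a_i)$, where $N_i=0$ for $i\notin M$. This shows that the $\cG^K$ are subcomplexes, and that $IC(X,\cL)$ is the intersection of those defined by the $D^K$.

\pa{(4.2) Lemma.} {\it The stalk $T(G)_y$ is quasi-isomorphic to $T_M(G)$, compatibly with inclusions of families. The map $IC(X,\cL)\to T(D)$ is a quasi-isomorphism.}

\pf The operators $h=\sum_{i=1}^n\iota_i$ and $N$ preserve every $\cG^K_y$. On $\omega_a$ we have $\nabla h+h\nabla=N-2\pi\sqrt{-1}\,|a|$, which is invertible on convergent series without constant term. So we may keep only the terms with $a=0$, for which the conditions are those with $K\subset M$. This settles the cases $M=\emptyset$ and $M=I$.

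In the other cases, the chains not containing $M$ span an acyclic subcomplex. To see this, filter by the number of members contained in $M$, and fix these members. Let $A\subsetneq M$ be the largest of them, or $A=\emptyset$ if there is none. The coefficient is now constant, and the remaining members other than $I$ form an arbitrary chain, possibly empty, in the poset
$$\{B:\ A\subset B\subsetneq I,\ B\not\subset M\}.$$
This poset is contractible, by the comparisons $B\supset A\cup(B-M)\subset A\cup(I-M)$.

The quotient by this subcomplex is $T_M(G)\otimes\Sp_{I-M}$, which is quasi-isomorphic to $T_M(G)$. Under these reductions the map $IC(X,\cL)_y\to T(D)_y$ becomes $x\mapsto\pm x\sigma_M$.\eop

\smallskip
Call {\it standard} the complexes $IC(X,\cL)$, $T(G)$, $T(G')/T(G)$ and their finite sums, with the induced filtration $F$. Call standard the morphisms between them induced by inclusions and by $x\mapsto x\sigma_I$.

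\pa{(4.3) Lemma.} {\it A standard quasi-isomorphism is an $F$-filtered quasi-isomorphism.}

\pf Let $\cE$ be the cone. In $\cE_y$, the coefficient of $z^a$ has the form $E_Z\otimes\bigwedge(e_i:a_i>0)$, where $Z=Z(a)$ and $E_Z$ is a $Z$-complex depending only on $Z$. The complex $E_Z$ is also the constant term of $\cE$ at the nearby points of $Y_Z^*$, so it is acyclic by the proof of (4.2). It is a complex of MHS of index $M$, so $\Gr_{F(y)}E_Z$ is acyclic as well.

The automorphism $g$ of (2.3) preserves $K$-subspaces along $Y_K$. Hence it preserves each $\cG^K$ and acts on the terms of $\cE$. After conjugation by $g$, the filtration $F$ becomes the constant filtration $F(y)$, and the connection becomes $d+g^{-1}dg+\sum e_i\,g^{-1}N_ig$. On $\Gr_F$ this operator is $\cO_X$-linear, and it equals $\sum e_iN_i$ up to terms that raise $|a|$.

Filter $\Gr_F\cE_y$ by $|a|$. In the associated graded complex, the coefficient of $z^a$ is the Koszul complex of the operators $N_i$ with $a_i>0$, acting on the acyclic complex $\Gr_{F(y)}E_Z$. It is therefore acyclic, and so is the formal completion of $\Gr_F\cE_y$. Since $\Gr_F\cE_y$ is a complex of finitely generated $\cO_{X,y}$-modules and completion is faithfully flat, it is itself acyclic.\eop

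\subsection*{Proofs of the global theorems}

\pa{(4.4) Proof of Theorem 1.} Consider the Koszul complex
$$\cK^K_r=\bigoplus_{J\subset K}\Gr^{W^K}_{r+|K|-2|J|}\cL_{Y_K}(-|J|)$$
of the $N_i$, $i\in K$. It is a complex of polarisable VHS with fibre $\Gr^{V^K}_r\Omega_K(L)$.

i) The stalk of $Rj_*\cL$ on $Y_K^*$ is $\Omega_K(L)$. So the residue along $Y_K$ identifies $\cL^K$ with the flat sections of $\cL^K_X$, and restriction to $Y_K$ identifies $\cL'^K$ with those of $\cL'^K_X$. These bundles are canonical extensions by (2.4). The filtration $W^K$ is constant and rational in the frame $L$ and is stable under all $N_i$, so it is flat and rational. By strictness, $\cL^K_r(-|K|)=H^{|K|}(\cK^K_r)$ for $r>0$ and $\cL^K_r=H^0(\cK^K_r)$ for $r<0$. These are polarisable VHS.

ii) This follows from (3.5), whose maps are morphisms of VHS, and from semisimplicity.

iii) Make the replacements of (3.4) for all $K\subset I$. By (4.2) and (3.4), they join $\cW_0$ to $T(D)$, and hence to $IC(X,\cL)$, by standard quasi-isomorphisms. By (4.2) and (3.6), the inclusion $\cW_{-1}\subset\cW_0$ is one as well. All of them are filtered by (4.3).

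iv) By (4.2), (3.6) and (4.3), the map
$$\bigoplus_KT(G_{K,r})/\cW_{r-1}\longrightarrow\Gr^\cW_r\Omega^*\cL$$
is a filtered quasi-isomorphism. Poincar\'e residues identify $\Gr^{V^K}_r\cA$ with the logarithmic complex of $\cK^K_r$ on $Y_K$. We claim that they induce a filtered isomorphism
$$T(G_{K,r})/\cW_{r-1}\cong\cW_{-1}\Omega^*(\cC^K_r),$$
where the right side is formed on $Y_K$ with index set $I-K$. For a fixed chain, both sides are subsheaves of $\Gr^{V^K}_r\cA$. They have the same coefficient of each $z^a$, by the computation in (3.2) ii), in which the members not contained in $Z(a)$ now impose no condition. Conjugation by $g$ makes both Hodge filtrations constant. On each coefficient they are then the Hodge filtration of the same subquotient MHS of $L$. This proves the claim.

By ii) and (2.4), $\cC^K_r$ is homotopy equivalent to $\cP^K_r[-|K|]$, to $0$, or to $\cP^K_r[1-|K|]$, according to the sign of $r$. It remains to apply iii) on $Y_K$.\eop

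\smallskip
Along $Y_K^*$, the summands indexed by $A\subsetneq K$ have cohomology only below the degree of $\cP^K_r$, by (3.3). So $\cP^K_r$ is the restriction to $Y_K^*$ of $\mathcal H^{|K|}(\Gr^\cW_r)$ for $r>0$, and of $\mathcal H^{|K|-1}(\Gr^\cW_r)$ for $r<0$. This is the second definition mentioned in the introduction.

\pa{(4.5) Proof of Theorem 2.} By Theorem 1, $\cW_0[n]$ is perverse, and so are $\Gr^\cW_r[n]$ for $r>0$ and $\Gr^\cW_r[n-1]$ for $r<0$. By (4.2), $\cW_{-\infty}$ is acyclic on $Y$. Hence the $\cW_r[n]$ form a finite sequence of complex perverse sheaves
\begin{equation}\label{tower}
j_!\cL[n]\twoheadrightarrow\cdots\twoheadrightarrow\cW_{-1}[n]\cong\cW_0[n]\hookrightarrow\cdots\hookrightarrow Rj_*\cL[n].
\end{equation}
Perverse sheaves and their morphisms glue \cite{BBD}. So the rationality of these quotients and subobjects, and of the isomorphisms of Theorem 1, can be checked on a polydisc as in (2.1).

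There, let $\lambda_i$ be a branch of $-\log z_i/2\pi\sqrt{-1}$, so that $d\lambda_i=e_i$. Let $\cA_\Q\subset\cA$ be the subcomplex whose stalk at a point of $Y_Z^*$ is $\Q[\lambda_i:i\in M-Z]\otimes\Omega_M(L_\Q)$. It does not depend on the branches. The conditions $G^K$, $K\subset Z$, are rational on it, and so they define complexes $T_\Q(G)\subset T(G)$.

The rational automorphism $\exp(-\sum_{i\in M-Z}\lambda_iN_i)$ preserves these conditions. It identifies the stalk of $\cA_\Q$ with the tensor product of $\Omega_Z(L_\Q)$ and the polynomial de Rham complex in the $\lambda_i$. By the proof of (4.2), $T_\Q(G)\otimes\C\to T(G)$ is therefore a quasi-isomorphism, and on $X^*$ it gives the rational structure of $\cL$. All the maps in (4.4) restrict to these rational complexes. This proves the local assertion.

Finally, use injective resolutions and mapping cylinders to represent the rational sequence (\ref{tower}) by termwise split injections of complexes. This is the required filtered complex. The comparison maps from its complexified steps to a filtered injective resolution of $\Omega^*\cL[n]$ commute with the inclusions up to homotopy. Extending the homotopies along the split injections, one step after another, makes them commute exactly.\eop

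\pa{(4.6) Proof of Theorem 3.} We use the purity of intersection cohomology in the following form: {\it if $X$ is compact, and K\"ahler or algebraic, then $(IC(X,\cL),F)$ is a cohomological Hodge complex of weight $m$} \cite{CKS2,KK2,KK1,S}. For this logarithmic formulation see \cite[\S3]{BE}. The theorem announced in \cite{KK1} is proved in \cite{Moc}, and the comparison of $(IC,F)$ with the filtered $\mathcal D$-module is written out in \cite[Theorem D]{T}.

Apply this to $X$ and to each $Y_K$. By Theorems 1 and 2, $\cW_0[n]$ is a Hodge complex of weight $m+n$. The complex $\Gr^\cW_r[n]$ is one of weight $m+n+r$ if $r>0$, and of weight $m+n+r+1$ if $r<0$. This gives the three mixed Hodge complexes. The localisation triangles identify the second and third with $i_Y^!j_{!*}\cL[n+1]$ and $i_Y^*j_{!*}\cL[n]$. The bounds follow from the weight spectral sequences. The group $H^i_c(X^*,\cL[n])$ receives its MHS and its bound as the Poincar\'e dual of $H^{-i}(X^*,\cL[n])(m+n)$.\eop

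\section{Nearby cycles}

\pa{(5.1) The filtered complex $\Psi$.} Let $f$ be holomorphic with zero set $Y$, of order $n_i>0$ along $Y_i$. Shrinking $X$ around $Y$, we assume $|f|<1$. Put $\eta=-df/(2\pi\sqrt{-1}\,f)$. Let $u^0,u^1,\dots$ be symbols, with $u^q$ of type $(q,q)$, and let $\nu(u^q)=u^{q-1}$, $\nu(u^0)=0$. Following \cite[\S5]{E}, set
$$\Psi=\bigoplus_{q\ge0}i_Y^*\Omega^*\cL\cdot u^q,\qquad\cW_r\Psi=\bigoplus_{q\ge0}i_Y^*\cW_{r-2q-1}\cdot u^q,$$
with $\nabla$ replaced by $\nabla+\eta\nu$. It is classical \cite{St,B} that $\Psi$ represents $\Psi^u_f\cL$, that $\nu$ represents $\cN$ up to sign, and that
$$0\to i_Y^*\Omega^*\cL\to\Psi\stackrel{\nu}{\to}\Psi\to0$$
represents the usual triangle.

Let $\cJ_k$ be the variation on the punctured unit disc defined by the nilpotent orbit $\langle u^0,\dots,u^{k-1}\rangle$ with operator $\nu$. It is the $(k-1)$-st symmetric power of the standard variation $\cJ_2$, so it is polarised and pure of weight $k-1$. In its monodromy filtration, $u^q$ has weight $2q-k+1$.

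The logarithms of monodromy of $\cL\otimes f^*\cJ_k$ are $N_i\otimes1+n_i(1\otimes\nu)$. For $K\ne\emptyset$ we have $\sum_{i\in K}n_i\neq0$, so its filtration $W^K$ is the tensor product of $W^KL$ and $W(\nu)$. Comparing indices in (\ref{V}) gives
\begin{equation}\label{jordan}
\cW_r\Psi\cap\ker\nu^k=i_Y^*\,\cW_{r-k}\,\Omega^*(\cL\otimes f^*\cJ_k).
\end{equation}

\pa{(5.2) Theorem.} {\it The filtration $\cW$ induces the monodromy filtration $W(\cN)$ on the perverse sheaf $\Psi[n-1]$. Each $(\Gr^\cW_r\Psi,F)$ is a direct sum of complexes $(IC(Y_K,\cP),F)[1-|K|]$, where $\cP$ is a polarisable VHS of weight $m+r+|K|-1$.}

\pf For fixed $r$ and large $k$, (\ref{jordan}) gives $\Gr^\cW_r\Psi=\Gr^\cW_{r-k}\Omega^*(\cL\otimes f^*\cJ_k)$, with $r-k<0$. Theorem 1 yields the decomposition, and shows that $\Gr^\cW_r\Psi[n-1]$ is perverse.

By definition $\nu$ maps $\cW_r\Psi$ onto $\cW_{r-2}\Psi$. So (\ref{jordan}) also gives, for every $k\ge1$, an exact sequence
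$$0\to\Gr^\cW_0\Omega^*(\cL\otimes f^*\cJ_k)\to\Gr^\cW_k\Psi\stackrel{\nu^k}{\longrightarrow}\Gr^\cW_{-k}\Psi\to0 .$$
The first term is acyclic by Theorem 1, so $\nu^k$ is a quasi-isomorphism.

For $r\ll0$ the complex $\cW_r\Psi$ is acyclic by (4.2), and it follows that $\Gr^\cW_r\Psi$ is acyclic for $|r|\gg0$. Since $\cW$ is exhaustive, it is a finite filtration of $\Psi[n-1]$ by perverse subsheaves. It has the two properties that characterise $W(\cN)$.\eop

\pa{(5.3) Proof of Theorem 4.} For $r\ge0$, the exact sequence
$$0\to i_Y^*\cW_r\to\cW_{r+1}\Psi\stackrel{\nu}{\to}\cW_{r-1}\Psi\to0$$
gives a surjection of $\cW_{r-1}\Psi[n-1]$ onto ${}^p\mathcal H^0(i_Y^*\cW_r[n])$. By Theorem 1 iv), $i_Y^*\cW_0[n-1]$ is perverse, so this target is $(\cW_r/\cW_0)[n]$. These surjections are compatible as $r$ grows, and for $r\gg0$ they give the projection onto $\Coker\cN$. By (5.2), $\cW_{r-1}\Psi[n-1]=W(\cN)_{r-1}$, and the theorem follows.\eop

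\end{document}
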